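\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\dist}{\operatorname{dist}}

\title{Nowhere density and stability:\\a short elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Adler and Adler, which builds on work of Podewski and Ziegler,
nowhere density, superflatness, stability and dependence coincide for monotone
classes of coloured digraphs. We give a short proof from first principles,
valid for finite and infinite structures alike. It uses only induction and the
pigeonhole principle, and has no need for compactness or for the theorems of
Ramsey, Gaifman and Feferman--Vaught.
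\end{abstract}

\section{Introduction}

The \emph{nowhere dense} graph classes of Ne\v set\v ril and Ossona de
Mendez~\cite{nwdjsl,nwd} include the planar graphs, all classes of bounded
degree and all classes with an excluded minor. They are sparse enough for
first-order model checking to be fixed-parameter tractable~\cite{gks}. Adler
and Adler~\cite{aa} recognised them as the \emph{superflat} classes, in the
sense of Podewski and Ziegler~\cite{pz}. They went on to show that for monotone
classes of coloured digraphs, nowhere density is equivalent to two tameness
conditions from model theory: \emph{stability} and \emph{dependence}. We give a
simpler proof of this theorem.

The difficulty lies in getting from superflatness to stability. Adler and Adler
encode coloured digraphs in graphs, encode a class of graphs in one infinite
graph, and then quote the theorem of Podewski and Ziegler that superflat graphs
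are stable. That theorem rests on a separation property for infinite sets of
tuples and on compactness. Pilipczuk, Siebertz and Toru\'nczyk~\cite{pst} found
a finitary version of the argument, which is the work closest to ours. They
start from the theorem that nowhere dense classes are \emph{uniformly
quasi-wide}~\cite{nwdjsl,nwd}, extend it from vertices to tuples, and combine
the result with Gaifman's locality theorem~\cite{gaifman} and a
Feferman--Vaught argument. The first of these steps was recently simplified by
Filtser et al.~\cite{fat}, whose proof increases the distances between vertices
in stages and uses an extremal theorem of Alon, Krivelevich and Sudakov.

We keep the plan of~\cite{pz,pst}. In a long sequence of tuples one finds two
which look alike over a small set $S$ and are far apart once $S$ is deleted,
and no formula can order two such tuples. Our contribution is a short direct
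argument for each half of this plan.

The set $S$ is found greedily. As long as the tuples are not far apart, some
vertex has a fan of short paths to many of them, and we delete it. Too many
deletions would produce a subdivided clique. This treats tuples at once, at the
required distance. Since it assumes only superflatness, it also yields the
equivalence of superflatness and nowhere density, for which~\cite{aa} relies on
Ramsey's theorem and on a comparison of shallow minors with shallow topological
minors.

That the two tuples can be exchanged is then proved by induction on formulas.
This is much easier than Gaifman's theorem because we compare a structure with
itself. A witness close to one of the tuples moves with that tuple, and any
other witness stays where it is.

\section{Fans and superflatness}

Our graphs are simple and undirected, and may be infinite. Subgraphs need not
be induced. We write $K_m^r$ for the graph obtained from the complete graph
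$K_m$ by placing exactly $r$ new vertices on every edge. A class $\mathcal C$
of graphs is \emph{superflat} if for each $r$, some $K_m^r$ is a subgraph of no
member of~$\mathcal C$. We say that $K_m$ is an \emph{$r$-minor} of $G$ if $G$
has $m$ disjoint subgraphs of radius at most~$r$, the \emph{branch sets}, any
two of which are joined by an edge. The class $\mathcal C$ is \emph{nowhere
dense} if for each $r$, some $K_m$ is an $r$-minor of no member
of~$\mathcal C$.

Paths have a first and a last vertex and may have length~$0$. Families of paths
or tuples are indexed, so they may contain repetitions. A \emph{tail} of a path
is its part from one of its vertices to its last vertex. A \emph{fan} is a
family of paths of equal length which start at the same vertex, the
\emph{centre}, and no two of which share any other vertex. The following lemma
is folklore. Its proof imitates that of the sunflower lemma of Erd\H os and
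Rado~\cite{er}.

\begin{lemma}\label{lemma:fan}
For all $r\geq0$ and $h,n\geq1$ there is a number $F(r,h,n)$ such that among
any $F(r,h,n)$ paths of length at most~$r$ with at most $h$ different first
vertices, some $n$ have tails that form a fan.
\end{lemma}

\begin{proof}
We use induction on $r$. Clearly $F(0,h,n)=hn$ will do. For $r>0$ put
$p=n(r+1)$ and $F(r,h,n)=h\bigl(p+F(r-1,pr,n)\bigr)$. At least $p+F(r-1,pr,n)$
of the paths start at the same vertex~$v$. Among these choose a maximal
subfamily $\mathcal P$ in which no two paths share a vertex other than~$v$. If
$\mathcal P$ has at least $p$ members, then $n$ of them have equal length and
form a fan. Otherwise at least $F(r-1,pr,n)$ paths starting at $v$ are left
over. Each of them passes through one of the at most $pr$ vertices other than
$v$ that lie on~$\mathcal P$, and its tail from there has length at most $r-1$.
The induction hypothesis applies to these tails.
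\end{proof}

Let $S$ be a set of vertices of a graph $G$. The \emph{distance over $S$} of
two tuples, $\dist_S(\bar a,\bar b)$, is the least length of a path in $G-S$
from an entry of $\bar a$ to an entry of~$\bar b$, or $\infty$ if there is no
such path. In particular, entries that lie in $S$ are ignored. The conclusion
of the next lemma is known as uniform quasi-wideness for tuples~\cite{pst}. Its
infinite version goes back to~\cite{pz}.

\begin{lemma}\label{lemma:separation}
Let $\mathcal C$ be a superflat class of graphs and let $d,r\geq1$. There is an
$s$ such that for every $k\geq1$ there is an $N$ with the following property.
Among any $d$-tuples $\bar a_1,\ldots,\bar a_N$ of vertices of a graph
$G\in\mathcal C$, some $k$ have pairwise distance greater than~$r$ over a
common set of fewer than $s$ vertices.
\end{lemma}

\begin{proof}
Choose $m\geq2$ such that no member of $\mathcal C$ contains $K_m^{2\ell-1}$
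for any $\ell\in\{1,\ldots,r\}$. Put $s=F(r,d,m)$ and $t=r2^s\binom m2$. Given
$k$, define $n_s,\ldots,n_0$ by
\[
n_s=s^2+(rs^2+1)t,\qquad n_{j-1}=k+F(r,kd,n_j).
\]
Let $N=n_0$, and suppose that $G$ and $\bar a_1,\ldots,\bar a_N$ are a
counterexample.

We first construct distinct vertices $v_1,\ldots,v_s$, sets
$\{1,\ldots,N\}=I_0\supseteq\dots\supseteq I_s$ with $|I_j|=n_j$, and for each
$j\geq1$ a fan $(P_{ji})_{i\in I_j}$ with centre $v_j$, such that $P_{ji}$ has
length at most $r$ and ends in an entry of~$\bar a_i$. At step $j$ we work in
$G-\{v_1,\ldots,v_{j-1}\}$. Choose a maximal subfamily of
$(\bar a_i)_{i\in I_{j-1}}$ with pairwise distances greater than $r$ in this
graph. By assumption it has fewer than $k$ members, and hence fewer than $kd$
entries. By maximality, each of the remaining tuples is reached from one of
these entries by a path of length at most~$r$. There are at least $F(r,kd,n_j)$
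remaining tuples, so Lemma~\ref{lemma:fan} provides $v_j$, $I_j$ and the fan.

Let $S=\{v_1,\ldots,v_s\}$, and for $i\in I_s$ let
\[
T_i=\bigcup_{j=1}^s\bigl(V(P_{ji})\setminus\{v_j\}\bigr).
\]
Each $T_i$ has at most $rs$ elements. Each vertex lies in $T_i$ for at most $s$
indices~$i$, since every fan accounts for at most one. So at most $s^2$ of the
sets $T_i$ meet~$S$, and each $T_i$ meets at most $rs^2$ others. By the choice
of $n_s$ we can greedily select $t$ of them which are disjoint from $S$ and
from each other.

For each selected $i$, read the paths $P_{1i},\ldots,P_{si}$ backwards. They
now start at entries of $\bar a_i$ and end in distinct vertices of~$S$. Since
$s=F(r,d,m)$, some $m$ of them have tails that form a fan. This fan has $m$
distinct ends in~$S$, so its paths have a common length
$\ell\in\{1,\ldots,r\}$, and all its other vertices lie in~$T_i$. There are at
most $r2^s$ possibilities for $\ell$ and the set of ends. Hence $\binom m2$ of
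the $t$ fans agree in both. Joining each pair of the $m$ ends through the
centre of a different one of these fans, we obtain $K_m^{2\ell-1}$ as a
subgraph of~$G$, a contradiction.
\end{proof}

\begin{corollary}\label{corollary:nwd}
The superflat classes of graphs are exactly the nowhere dense
ones.\footnote{Nowhere density can also be defined by \emph{topological
$r$-minors}, i.e.\ by subdivisions of $K_m$ with at most $2r$ new vertices on
each edge. Every such subdivision has $K_m$ as an $r$-minor, and $K_m^r$ is one
of them. So the corollary covers this definition as well.}
\end{corollary}

\begin{proof}
Assigning the inner vertices of each subdivided edge to one of its ends shows
that $K_m$ is an $r$-minor of $K_m^r$. So nowhere dense classes are superflat.
Conversely, let $\mathcal C$ be superflat, and take $s$ and $N$ from
Lemma~\ref{lemma:separation} for $d=1$, distance $2r+1$ and $k=s+1$. If $K_N$
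were an $r$-minor of some $G\in\mathcal C$, then the centres of $s+1$ branch
sets would have pairwise distance greater than $2r+1$ over a set $S$ with
$|S|<s$. But two of these branch sets avoid~$S$, and their union contains a
path of length at most $2r+1$ between their centres.
\end{proof}

\section{Distant tuples and stability}

A \emph{coloured digraph} is a structure $M$ in a signature consisting of
relation symbols of arity at most two. In its \emph{underlying graph}
$\underline M$, distinct elements $a,b$ are adjacent if $(a,b)$ or $(b,a)$
belongs to a relation of~$M$. Distances in $M$ are measured in~$\underline M$.
For a class $\mathcal C$ we put
$\underline{\mathcal C}=\{\underline M\mid M\in\mathcal C\}$.

A first-order formula $\phi(\bar x,\bar y)$ has the \emph{order property} in
$\mathcal C$ if for every~$N$, some $M\in\mathcal C$ contains tuples
$\bar a_1,\ldots,\bar a_N$ and $\bar b_1,\ldots,\bar b_N$ with
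\begin{equation}\label{eq:order}
M\models\phi(\bar a_i,\bar b_j)\iff i<j.
\end{equation}
If no formula has it, $\mathcal C$ is \emph{stable}.

For a finite set $S\subseteq M$, we write $\bar a\equiv^S_r\bar b$ if the
tuples $\bar a$ and $\bar b$ have the same length and satisfy the same formulas
of quantifier rank at most $r$ with parameters from~$S$. All we need from logic
is the following textbook fact (see e.g.~\cite[Chapter~3]{libkin}).

\begin{fact}\label{fact:types}
Fix a finite relational signature.
\begin{enumerate}
\item[(a)] The number of classes of $\equiv^S_r$ on $d$-tuples is bounded in
terms of $d$, $r$ and $|S|$.
\item[(b)] If $\bar a\equiv^S_{r+1}\bar b$, then for every $a'\in M$ there is a
$b'\in M$ with $\bar aa'\equiv^S_r\bar bb'$.
\end{enumerate}
\end{fact}

Indeed, by induction on $r$ there are up to equivalence only finitely many
formulas of rank at most $r$ in any finite set of free variables. This
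gives~(a). It also shows that the class of $\bar aa'$ is defined by a single
formula $\theta(\bar x,u)$ of rank at most $r$ with parameters from~$S$. Then
$\exists u\,\theta(\bar x,u)$ passes from $\bar a$ to~$\bar b$, which
gives~(b).

The next lemma is a form of the locality of first-order logic. The device of
dividing distances by three at each quantifier is borrowed from the usual proof
of Hanf's theorem; see~\cite[Chapter~4]{libkin}.

\begin{lemma}\label{lemma:exchange}
Let $M$ be a coloured digraph of finite signature and let $S\subseteq M$ be
finite. Suppose that $\bar a\equiv^S_{3^q}\bar b$, and that
$\bar a,\bar b,\bar c$ have pairwise distance greater than $3^q$ over~$S$,
where $\bar c$ may be empty. Then for every formula
$\phi(\bar x,\bar y,\bar z)$ of quantifier rank at most~$q$,
\[
M\models\phi(\bar a,\bar b,\bar c)\iff M\models\phi(\bar b,\bar a,\bar c).
\]
\end{lemma}

\begin{proof}
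We use induction on $\phi$, for all $q$ and all tuples at once. Boolean
connectives are immediate, so only atomic and existential formulas need
attention. The hypotheses are symmetric in $\bar a$ and~$\bar b$. It is
therefore enough to assume $M\models\phi(\bar a,\bar b,\bar c)$ and deduce
$M\models\phi(\bar b,\bar a,\bar c)$.

Let $\phi$ be atomic. If an entry of $\bar a$ or $\bar b$ lies in~$S$, then it
equals the corresponding entry of the other tuple. So the arguments of the atom
that lie in $S$ are unaffected by the exchange, and we can regard them as
parameters. Since the atom is true, its other arguments are equal or adjacent
to each other, and so they all come from just one of $\bar a$, $\bar b$
and~$\bar c$. As $\bar a\equiv^S_0\bar b$, the atom remains true after the
exchange.

Now let $\phi=\exists u\,\psi(\bar x,\bar y,\bar z,u)$. Put $r=3^{q-1}$ and
choose $e$ with $M\models\psi(\bar a,\bar b,\bar c,e)$. If $e$ has distance
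greater than $r$ over $S$ from both $\bar a$ and~$\bar b$, then the induction
hypothesis for $q-1$ and the tuples $\bar a$, $\bar b$, $\bar ce$ gives
$M\models\psi(\bar b,\bar a,\bar c,e)$.

Suppose that $\dist_S(\bar a,e)\leq r$. Since $3^q\geq r+1$,
Fact~\ref{fact:types}(b) gives an $e'$ with $\bar ae\equiv^S_r\bar be'$.
Adjacency is definable without quantifiers, so $\dist_S(\bar x,u)\leq r$ can be
expressed with parameters from $S$ and $r-1$ quantifiers, for the inner
vertices of a path. Hence $\dist_S(\bar b,e')\leq r$ as well. It follows that
$\bar ae$, $\bar be'$, $\bar c$ have pairwise distance greater than $3r-2r=r$
over~$S$. We apply the induction hypothesis to these three tuples, adding to
$\psi$ a dummy variable for~$e'$, and get
$M\models\psi(\bar b,\bar a,\bar c,e')$. If $\dist_S(\bar b,e)\leq r$, the same
argument applies with $\bar ae'\equiv^S_r\bar be$.
\end{proof}

\begin{theorem}\label{theorem:stable}
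In any signature, every class $\mathcal C$ of coloured digraphs for which
$\underline{\mathcal C}$ is superflat is stable.
\end{theorem}

\begin{proof}
Let $\phi(\bar x,\bar y)$ have quantifier rank~$q$. Discarding the relations
that do not occur in $\phi$ only removes edges from the underlying graphs, so
we can take the signature to be finite. Let $s$ be given by
Lemma~\ref{lemma:separation} for $d=|\bar x|+|\bar y|$ and $r=3^q$. By
Fact~\ref{fact:types}(a) there is a $k$ that exceeds the number of classes of
$\equiv^S_r$ on $d$-tuples whenever $|S|<s$. Let $N$ be given by
Lemma~\ref{lemma:separation} for this~$k$.

Suppose that \eqref{eq:order} holds for this $N$ in some $M\in\mathcal C$. Then
$k$ of the tuples $\bar a_i\bar b_i$ have pairwise distance greater than $r$
over a set $S$ with $|S|<s$. Two of them, with indices $i<j$, satisfy
$\bar a_i\bar b_i\equiv^S_r\bar a_j\bar b_j$. By Lemma~\ref{lemma:exchange} we
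may exchange these two tuples, so $M\models\phi(\bar a_i,\bar b_j)$ implies
$M\models\phi(\bar a_j,\bar b_i)$. This contradicts~\eqref{eq:order}.
\end{proof}

\section{Dependence and monotone classes}

The remaining implications are easy, and we prove them essentially as Adler and
Adler do~\cite{aa}. A formula $\phi(\bar x,\bar y)$ has the \emph{independence
property} in $\mathcal C$ if for every~$n$, some $M\in\mathcal C$ contains
tuples $\bar a_i$ for $i\in\{1,\ldots,n\}$ and $\bar b_J$ for
$J\subseteq\{1,\ldots,n\}$ with
\[
M\models\phi(\bar a_i,\bar b_J)\iff i\in J.
\]
If no formula has it, $\mathcal C$ is \emph{dependent}. Considering only the
sets $J=\{1,\ldots,j-1\}$, we see that stable classes are dependent.

\begin{lemma}\label{lemma:dependent}
Every dependent class $\mathcal C$ of graphs that is closed under subgraphs is
superflat.
\end{lemma}

\begin{proof}
Otherwise there is an $r$ such that $\mathcal C$ contains, up to isomorphism,
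every $K_m^r$, and hence every finite graph with each edge subdivided exactly
$r$ times. Apply this to the bipartite graph with vertices $a_i$ and $b_J$ in
which $a_i$ is adjacent to $b_J$ when $i\in J$. After the subdivision, $a_i$
and $b_J$ have distance at most $r+1$ precisely when $i\in J$. So the formula
expressing $\dist(x,y)\leq r+1$ has the independence property.
\end{proof}

A class of coloured digraphs is \emph{monotone} if it is closed under
isomorphism, under deleting elements and under removing tuples from relations.
We can now prove the main theorem of~\cite{aa}.

\begin{theorem}[Adler, Adler]\label{theorem:main}
For a monotone class $\mathcal C$ of coloured digraphs in a finite signature,
each of the following conditions implies all the others.
\begin{enumerate}
\item $\underline{\mathcal C}$ is nowhere dense.
\item $\underline{\mathcal C}$ is superflat.
\item $\mathcal C$ is stable.
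\item $\underline{\mathcal C}$ is stable.
\item $\mathcal C$ is dependent.
\item $\underline{\mathcal C}$ is dependent.
\end{enumerate}
\end{theorem}

\begin{proof}
Corollary~\ref{corollary:nwd} gives $1\Leftrightarrow2$.
Theorem~\ref{theorem:stable}, applied to $\mathcal C$ and to
$\underline{\mathcal C}$, gives $2\Rightarrow3$ and $2\Rightarrow4$. We noted
$3\Rightarrow5$ and $4\Rightarrow6$ above. As the signature is finite, a single
formula defines the edges of $\underline M$ in every $M\in\mathcal C$, and
substituting it for the edge relation gives $5\Rightarrow6$. To delete an edge
$\{a,b\}$ from $\underline M$, it suffices to remove $(a,b)$ and $(b,a)$ from
all relations of~$M$. So $\underline{\mathcal C}$ is closed under subgraphs,
and Lemma~\ref{lemma:dependent} gives $6\Rightarrow2$.
\end{proof}

The proof of Theorem~\ref{theorem:stable} used the bound on arities only to
define adjacency without quantifiers. For relations of arity at most $w+2$,
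call two distinct elements adjacent if they occur together in a tuple of a
relation. This is expressible with quantifier rank~$w$, and the proof of
Lemma~\ref{lemma:exchange} goes through under the hypothesis
$\bar a\equiv^S_{3^q+w}\bar b$. We thus recover the known extension of
Theorem~\ref{theorem:stable} to all relational structures (see~\cite{pt}).

\section{Conclusion}

The stability of nowhere dense classes comes down to two elementary arguments:
deleting the centres of a few fans pulls tuples apart, and distant tuples that
look alike can be exchanged. Both are effective. The number $N$ in the proof of
Theorem~\ref{theorem:stable} can be computed from $\phi$ and the number $m$
chosen in Lemma~\ref{lemma:separation}. Moreover, $F(r,h,n)$ is a polynomial in
$h$ and $n$ for fixed~$r$, so in that lemma $N$ is a polynomial in~$k$. Bounds
of both kinds were already obtained in~\cite{pst}, with a much smaller set of
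deleted vertices. We have made no attempt to optimise ours.

\begin{thebibliography}{99}

\bibitem{aa}
H.~Adler and I.~Adler.
Nowhere dense graph classes, stability, and the independence property.
arXiv:1011.4016, 2010. Published as: Interpreting nowhere dense graph classes
as a classical notion of model theory.
\emph{European J. Combin.} 36:322--330, 2014.

\bibitem{er}
P.~Erd\H os and R.~Rado.
Intersection theorems for systems of sets.
\emph{J. London Math. Soc.} 35:85--90, 1960.

\bibitem{fat}
A.~Filtser, H.~Le, N.~M\"ahlmann, Ma.~Pilipczuk and Mi.~Pilipczuk.
Fatness and flatness.
arXiv:2607.21474, 2026.

\bibitem{gaifman}
H.~Gaifman.
On local and non-local properties.
In \emph{Proceedings of the Herbrand Symposium}, pages 105--135.
North-Holland, 1982.

\bibitem{gks}
M.~Grohe, S.~Kreutzer and S.~Siebertz.
Deciding first-order properties of nowhere dense graphs.
\emph{J. ACM} 64(3), article 17, 2017.

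\bibitem{libkin}
L.~Libkin.
\emph{Elements of Finite Model Theory}.
Springer, 2004.

\bibitem{nwdjsl}
J.~Ne\v set\v ril and P.~Ossona de Mendez.
First order properties on nowhere dense structures.
\emph{J. Symbolic Logic} 75:868--887, 2010.

\bibitem{nwd}
J.~Ne\v set\v ril and P.~Ossona de Mendez.
On nowhere dense graphs.
\emph{European J. Combin.} 32:600--617, 2011.

\bibitem{pst}
Mi.~Pilipczuk, S.~Siebertz and S.~Toru\'nczyk.
On the number of types in sparse graphs.
In \emph{Proceedings of LICS 2018}. arXiv:1705.09336.

\bibitem{pz}
K.-P.~Podewski and M.~Ziegler.
Stable graphs.
\emph{Fund. Math.} 100:101--107, 1978.

\bibitem{pt}
W.~Przybyszewski and S.~Toru\'nczyk.
Flipping and forking.
arXiv:2505.16745, 2025.

\end{thebibliography}

\end{document}
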